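\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\Wt}{\tilde W^{1,2}}
\DeclareMathOperator*{\avg}{avg}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Energy-critical NLS for the twisted Laplacian]{The energy-critical nonlinear Schr\"odinger equation for the twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55, Secondary 42B37}
\keywords{Twisted Laplacian, magnetic Schr\"odinger equation, critical exponent, global well posedness}

\begin{abstract}
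We study the nonlinear Schr\"odinger equation for the twisted Laplacian on $\C^n$, $n\ge2$, at the critical exponent $2/(n-1)$. For a general class of nonlinearities with nonnegative leading coefficient, the time of existence is shown to depend only on the first order Sobolev norm of the data. We deduce global well posedness for all data in the defocusing case, and we also obtain it below the ground state in the focusing case. The results extend to magnetic Hamiltonians with variable fields, and include the defocusing quintic equation in a uniform magnetic field on $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

A free quantum particle in $\R^d$ evolves under the unitary group $e^{it\Delta}$. Adding a self-interaction leads to the equation
\[
i\partial_tu+\Delta u=\pm|u|^pu .
\]
For $d\ge3$ the exponent $p=4/(d-2)$ is called energy-critical, since the scaling of the equation then preserves $\|\nabla u\|_2$. Below this exponent, the contraction principle gives a time of existence in terms of the $H^1$ norm of the data. At this exponent it gives only a time depending on the profile of the data, and conservation of energy no longer yields global solutions by iteration.

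External fields enter when $-\Delta$ is replaced by a magnetic Hamiltonian
\begin{equation}\label{H}
H=-(\nabla-iA)^2+V .
\end{equation}
Our main example is the twisted Laplacian on $\C^n=\R^{2n}$,
\[
\LL=-\Delta+\tfrac14|z|^2-i\partial_\theta,\qquad
\partial_\theta=\sum_{j=1}^n(x_j\partial_{y_j}-y_j\partial_{x_j}),
\]
which corresponds to $V=0$ and the constant magnetic field with potential $A(z)=-iz/2$. We consider the problem
\begin{equation}\label{ivp}
i\partial_tu-\LL u=G(z,t,u),\qquad u(\cdot,t_0)=f .
\end{equation}
Following Ratnakumar and Sohani \cite{RS1}, put $L_j=\partial_{x_j}+iy_j/2$ and $M_j=\partial_{y_j}-ix_j/2$, and let $\Wt(\C^n)$ be the space of all $f$ with
\[
\|f\|_{\Wt}^2=\|f\|_2^2+Q(f)<\infty,\qquad Q(f)=\sum_{j=1}^n\big(\|L_jf\|_2^2+\|M_jf\|_2^2\big).
\]
A solution is a continuous curve in this space which satisfies \eqref{ivp} in the sense of distributions.

From now on $n\ge2$, $d=2n$ and
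\[
\alpha=\frac4{d-2}=\frac2{n-1},\qquad 2^*=\frac{2d}{d-2},\qquad \gamma=\frac{2(d+2)}{d-2}.
\]
We take $G(z,t,w)=\psi(z,t,|w|)w$, with $G(z,t,0)=0$. The function $\psi(z,t,r)$ may be complex valued. We assume that $\psi$, $\nabla_z\psi$ and $\partial_r\psi$ are continuous for $r>0$ and that
\begin{equation}\label{G1}
|\psi|+|\nabla_z\psi|+r|\partial_r\psi|\le C(1+r^\alpha).
\end{equation}
Writing $\psi^\sharp(z,t,r)=\psi(e^{2it}z,t,r)$, we also assume that
\begin{equation}\label{G2}
\lim_{r\to\infty}\,\sup_{z,t}\,|r^{-\alpha}\psi^\sharp(z,t,r)-a(z,t)|=0
\end{equation}
for a real, uniformly continuous function $a$, which we call the leading coefficient. It is bounded by \eqref{G1}. The nonlinearities of \cite{RS1} obey \eqref{G1} with a smaller exponent, so they satisfy \eqref{G2} with $a=0$. The critical powers $\pm|w|^\alpha w$ have $a=\pm1$.

In the subcritical range, \cite{RS1} gives local solutions in $\Wt$ on a time interval determined by the norm of the data, together with stability and a blowup alternative for that norm. Subcritical global results in the form domain of $\LL$ are in \cite{RS2}. See \cite{CE,ZZ,Mi,Di} for other subcritical results with magnetic fields. Sohani \cite{So} reached the critical exponent in the form domain of $\LL$. His theorem is local: the time of existence depends on the profile of the data, and blowup is detected by a space-time norm.

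The closest large data results at the critical exponent have no magnetic field. The flat equation is treated in \cite{CKSTT,RV,Vi,KV,Do}, and with an added subcritical power in \cite{TVZ}. After the radial result of Killip, Visan and Zhang \cite{KVZ}, Jao \cite{J1,J2} proved global well posedness for the pure power when $A=0$ and $V$ grows quadratically, in the space $\Sigma=\{f\in H^1:|x|f\in L^2\}$. By a rotation, \cite{J1} applies to \eqref{ivp} for the pure power and $f\in\Sigma$. However, $\Sigma$ is strictly smaller than $\Wt$, which does not embed compactly in $L^2$. The bounds in \cite{J1} depend on the $\Sigma$ norm, so they do not extend by density. To our knowledge, global existence for large critical data has remained open both in $\Wt$ and in the form domain of $\LL$.

Our first two theorems show that the conclusions of \cite{RS1} hold in full at the critical exponent. No conservation law is assumed.

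\begin{Theorem}[Local existence]\label{thm1}
Assume \eqref{G1} and \eqref{G2} with $a\ge0$. For every $R>0$ there are $T=T(R)>0$ and $C(R)$ with the following property. For all $t_0\in\R$ and $\|f\|_{\Wt}\le R$, problem \eqref{ivp} has a unique solution $u\in C(I;\Wt)$ on $I=[t_0-T,t_0+T]$, and
\[
\sup_{t\in I}\|u(t)\|_{\Wt}+\|u\|_{L^\gamma(\C^n\times I)}\le C(R)\|f\|_{\Wt}.
\]
\end{Theorem}

\begin{Definition}
Let $u$ be the solution with data $f$, on its maximal interval $(T_-,T_+)$. It is \emph{stable} if, whenever $f_k\to f$ in $\Wt$ and $I\subset(T_-,T_+)$ is a compact interval, the solutions with data $f_k$ exist on $I$ for large $k$ and converge to $u$ in $C(I;\Wt)$.
\end{Definition}

\begin{Theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, the maximal solution is unique and stable. If $T_\pm$ is finite, then $\|u(t)\|_{\Wt}\to\infty$ as $t\to T_\pm$.
\end{Theorem}

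For the global result, let $\Psi(z,t,r)=\int_0^r\psi^\sharp(z,t,r')r'\,dr'$, and let $W(x)=(1+|x|^2/(d(d-2)))^{-(d-2)/2}$ be the ground state.

\begin{Theorem}[Global existence]\label{thm3}
Problem \eqref{ivp} has a unique, stable solution $u\in C(\R;\Wt)$ in each of the following cases.
\begin{enumerate}
\item[(i)] The data $f\in\Wt$ is arbitrary, $\psi$ is real and satisfies \eqref{G1} and \eqref{G2}, $\partial_t\psi^\sharp$ is continuous for $r>0$, and for some $C_0>0$
\begin{equation}\label{G3}
|\partial_t\psi^\sharp|\le C_0(1+r^\alpha),\qquad |\partial_t\Psi|\le C_0(\Psi+C_0r^2).
\end{equation}
\item[(ii)] $G=-|w|^\alpha w$, and $f\in\Wt$ satisfies
\[
Q(f)<\|\nabla W\|_2^2,\qquad \tfrac12Q(f)-\tfrac1{2^*}\|f\|_{2^*}^{2^*}<\tfrac1d\|\nabla W\|_2^2 .
\]
\end{enumerate}
\end{Theorem}

Case (i) includes $G=|w|^\alpha w+\mu|w|^pw$ for every $\mu\in\R$ and $0\le p<\alpha$. The proofs use few properties of $\LL$, and we give them in the following generality.

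\begin{Definition}\label{adm}
The operator \eqref{H} on $\R^d$, $d\ge3$, is \emph{admissible} if $A$ and $V$ are smooth and real, $V\ge0$, the derivatives of $A$ of each order $\ge1$ and those of $V$ of each order $\ge2$ are bounded, and for some $t_*>0$
\begin{equation}\label{disp}
\|e^{-itH}f\|_\infty\le C|t|^{-d/2}\|f\|_1,\qquad 0<|t|\le t_* .
\end{equation}
\end{Definition}

By a theorem of Yajima \cite{Y}, \eqref{disp} follows from the other conditions if the field $B_{jk}=\partial_jA_k-\partial_kA_j$ satisfies $|\partial^\mu B_{jk}|\le C_\mu(1+|x|)^{-1-\epsilon}$ for some $\epsilon>0$ and all $|\mu|\ge1$. This covers every constant field.

\begin{Theorem}\label{thm4}
Let $H$ be admissible and $\alpha=4/(d-2)$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}(i) hold with $\LL$ replaced by $H$, $Q$ by the quadratic form of $H$, $\Wt$ by its form domain, and $\psi^\sharp$ by $\psi$. So does Theorem \ref{thm3}(ii) if $d\ge4$.
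\end{Theorem}

\begin{Remark}
Theorem \ref{thm4} covers the form domain of $\LL$, the quintic equation in a uniform field on $\R^3$, and the defocusing equations of \cite{J1,J2}. Theorem \ref{thm1} is false for $G=|w|^pw$ with $p>\alpha$, in the sense of Proposition \ref{sharp}. For radial data $\LL$ acts as a harmonic oscillator, so the blowup solutions of \cite{J1} show that some size condition is needed in (ii). We do not treat $n=1$, where there is no critical power. Nor do we treat the focusing case $d=3$, whose flat version is the subject of the recent preprint \cite{SZ}.
\end{Remark}

We use the flat critical theorems as a black box on shrinking time intervals, as in \cite{IPS,IP,J1}. The idea of bounding a space-time norm by asymptotically orthogonal bubbles goes back to Bahouri and G\'erard \cite{BG} and Keraani \cite{Ke}. We depart from these works by extracting the bubbles directly from nonlinear solutions whose $L^\gamma$ norm equals a prescribed number $K$. Each bubble solves the flat equation, and its incoming state is a weak limit of the \emph{linear} evolution of the data. Bessel's inequality then bounds $K$. This requires neither a long-time perturbation lemma nor induction on energy, which is why general $G$ and $H$ can be allowed.

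Section \ref{s2} collects facts on the propagator and reduces everything to Theorem \ref{thm4}. Section \ref{s3} contains auxiliary estimates, and Section \ref{s4} the main space-time bound. The theorems are proved in Sections \ref{s5} and \ref{s6}. The Appendix deals with the Duhamel formula and with supercritical powers.

\section{The magnetic Schr\"odinger propagator}\label{s2}

The spectrum of $\LL$ consists of the eigenvalues $2k+n$, $k\ge0$, each of infinite multiplicity. The operator $e^{-it\LL}$ is a twisted convolution whose kernel has modulus $(4\pi|\sin t|)^{-n}$; see \cite{Ra,RS1}. Hence $\LL$ is admissible, and so is its complex conjugate
\[
\bar\LL=\LL+2i\partial_\theta=-\sum_{j=1}^n(L_j^2+M_j^2).
\]
Note that $\Wt$ is the form domain of $\bar\LL$, not of $\LL$. The classical passage to a rotating frame relates the two operators.

\begin{Lemma}\label{rot}
Theorem \ref{thm4} implies Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.
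\end{Lemma}

\begin{proof}
The rotations $z\mapsto e^{i\theta}z$ commute with $\bar\LL$ and have generator $\partial_\theta$. They act on $\Wt$ as a strongly continuous unitary group preserving $Q$ and all Lebesgue norms. Put $v(z,t)=u(e^{2it}z,t)$. By the chain rule, $u$ solves the equation in \eqref{ivp} if and only if
\[
i\partial_tv-\bar\LL v=\psi^\sharp(z,t,|v|)v .
\]
Since $\psi^\sharp$ satisfies \eqref{G1}, we may apply Theorem \ref{thm4} with $H=\bar\LL$.
\end{proof}

In the rest of the paper $H$ is admissible, $\psi^\sharp=\psi$, and we study
\begin{equation}\label{eq}
i\partial_tu=Hu+G(u),\qquad G(u)=\psi(x,t,|u|)u .
\end{equation}
Put
\[
D=\nabla-iA,\qquad m=(1+V)^{1/2},\qquad \DD f=(D_1f,\dots,D_df,mf).
\]
The operator $H$ is essentially self-adjoint on $C_c^\infty$. Its form domain is $X=\{f:\DD f\in L^2\}$, with $\|f\|_X^2=\|\DD f\|_2^2=\|f\|_2^2+Q(f)$, and $C_c^\infty$ is dense in $X$; see \cite{LS}. The group $e^{-itH}$ is unitary on $X$. The diamagnetic inequality $|\nabla|f||\le|Df|$ gives $X\subset L^{2^*}$.

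Let $\beta=2(d+2)/d$ and $1/\sigma=1/\gamma+1/d$. Then
\begin{equation}\label{exp}
\gamma=2(1+\alpha)=\frac{\beta d}{d-2},\qquad \frac1{\beta'}=\frac\alpha\gamma+\frac1\beta .
\end{equation}
A pair $(q,p)$ is admissible if $2\le q\le\infty$ and $2/q+d/p=d/2$. Examples are $(\infty,2)$, $(\beta,\beta)$, $(\gamma,\sigma)$ and $(2,2^*)$. The theorem of Keel and Tao \cite{KT}, applied to \eqref{disp} on intervals of length $t_*$, gives the following Strichartz estimates.

\begin{Theorem}\label{str}
Let $|I|\le2$, $t_0\in I$, and let $(q,p)$, $(\tilde q,\tilde p)$ be admissible. Then
\begin{equation}\label{duh}
u(t)=e^{-i(t-t_0)H}f-i\int_{t_0}^te^{-i(t-t')H}F(t')\,dt'
\end{equation}
satisfies $\|u\|_{L^q_tL^p_x}\le C(\|f\|_2+\|F\|_{L^{\tilde q'}_tL^{\tilde p'}_x})$, and $u\in C(I;L^2)$ when the right side is finite. For $H=-\Delta$ the interval is arbitrary.
\end{Theorem}

On $\R^d\times I$ we use the spaces
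\[
Y=L^\beta_{x,t}\cap L^\gamma_tL^\sigma_x,\qquad S=L^\infty_tL^2_x\cap Y,\qquad N=L^1_tL^2_x+L^{\beta'}_{x,t}.
\]
For functions of $(x,t)$, $\|\cdot\|_p$ is the space-time norm. The diamagnetic, Sobolev and H\"older inequalities give
\begin{equation}\label{hol}
\|u\|_\gamma\le C\|Du\|_Y,\qquad
\|(1+|u|^\alpha)h\|_N\le|I|\,\|h\|_{L^\infty_tL^2_x}+\|u\|_\gamma^\alpha\|h\|_\beta .
\end{equation}

\section{Linear and nonlinear estimates}\label{s3}

The operator $\DD$ does not commute with $H$, but the error is harmless. Taylor's formula and $V\ge0$ give $|\nabla V|^2\le CV$. Hence $|\nabla V|\le Cm$, and $\nabla m$ and $\Delta m$ are bounded. Moreover
\[
[D_j,H]=\sum_k(2iB_{jk}D_k+i\partial_kB_{jk})+\partial_jV,\qquad [m,H]=2\nabla m\cdot D+\Delta m .
\]
Therefore $\DD H=H\DD+\mathcal B\DD$ for a bounded matrix function $\mathcal B(x)$.

\begin{Lemma}\label{lin}
Let $I$ be compact, $|I|\le2$, $f\in X$ and $\DD F\in N$. Then the function \eqref{duh} lies in $C(I;X)$, and
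\begin{gather}
\DD u(t)=e^{-i(t-t_0)H}\DD f-i\int_{t_0}^te^{-i(t-t')H}(\DD F+\mathcal B\DD u)(t')\,dt',\label{Dduh}\\
\|\DD u\|_S\le C(\|f\|_X+\|\DD F\|_N).\label{Dstr}
\end{gather}
\end{Lemma}

\begin{proof}
First let $F\in C_c^\infty$. Then $u\in C(I;X)$, and $w=\DD u$ solves $i\partial_tw=Hw+\mathcal Bw+\DD F$ in distributions. Lemma \ref{equiv} gives \eqref{Dduh}. Theorem \ref{str} then gives \eqref{Dstr} with the extra term $C|I|\|\DD u\|_{L^\infty_tL^2_x}$. This term is absorbed on short intervals, and we iterate.

In general there are $F^\nu\in C_c^\infty$ with $\|\DD(F^\nu-F)\|_N\to0$. Indeed, since $|F|\le|\DD F|$, we may first cut $F$ off to a compact set. There $A$ and $m$ are bounded, so we may mollify. The lemma follows in the limit. For later use, note that these $F^\nu$ also converge in $L^2_{x,t}$ if $F\in L^2_{x,t}$.
\end{proof}

We turn to the nonlinearity. By \eqref{G1},
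\begin{equation}\label{lip}
|G(u)-G(v)|\le C(1+|u|^\alpha+|v|^\alpha)|u-v| .
\end{equation}
If $u(t)\in X$, then $\DD u$ and $\DD G(u)$ vanish a.e.\ on $\{u=0\}$. Elsewhere
\[
D_jG(u)=\psi D_ju+\partial_r\psi\,\frac u{|u|}\operatorname{Re}(\bar uD_ju)+\frac{\partial_j\psi}{m}\,mu,
\qquad mG(u)=\psi\,mu .
\]
Thus
\begin{equation}\label{chain}
\DD G(u)=\Gamma(u)\DD u,\qquad |\Gamma(w)|\le C(1+|w|^\alpha),
\end{equation}
where $\Gamma(w)=\Gamma(x,t,w)$ is a real-linear map, continuous at $w\ne0$, and $\Gamma(0)=0$.

\begin{Lemma}\label{cont}
Let $\DD u\in S$, let $\DD u_k$ be bounded in $S$, and let $u_k\to u$ in $L^2_{x,t}$. Then
\[
\|\DD(G(u_k)-G(u))\|_N\le C(|I|+\|u_k\|_\gamma^\alpha)\|\DD(u_k-u)\|_S+o(1).
\]
\end{Lemma}

\begin{proof}
By \eqref{chain} and \eqref{hol}, it suffices to show that $h_k|\DD u|\to0$ in $N$, where $h_k=|\Gamma(u_k)-\Gamma(u)|1_{\{u\ne0\}}$. Arguing along subsequences, we may assume $h_k\to0$ a.e. We have $h_k\le C+C(|u_k|^\alpha+|u|^\alpha)$.

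By dominated convergence, $\min(h_k,C)|\DD u|\to0$ in $L^2_{x,t}\subset L^1_tL^2_x$. The functions $(h_k-C)_+^{\beta'}$ are bounded in $L^{\gamma/(\alpha\beta')}$ and tend to zero a.e., hence weakly. By \eqref{exp}, $|\DD u|^{\beta'}$ lies in the dual space. So $(h_k-C)_+|\DD u|\to0$ in $L^{\beta'}_{x,t}$.
\end{proof}

We call a solution $u\in C(I;X)$ of \eqref{eq} on a compact interval \emph{strong} if $\DD u\in S$.

\begin{Lemma}\label{pers}
If $u$ is a strong solution on $I\ni t_0$, with $|I|\le1$ and $\|u\|_\gamma\le K$, then $\|\DD u\|_S\le C(K)\|u(t_0)\|_X$.
\end{Lemma}

\begin{proof}
On a subinterval $I'\ni t'$, the estimates \eqref{Dstr}, \eqref{chain} and \eqref{hol} give
\[
\|\DD u\|_{S(I')}\le C\|u(t')\|_X+C\big(|I'|+\|u\|^\alpha_{L^\gamma(\R^d\times I')}\big)\|\DD u\|_{S(I')}.
\]
Split $I$ into a number of intervals, bounded in terms of $K$, on which the last term can be absorbed.
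\end{proof}

The deep input of this paper is the following known result.

\begin{Theorem}\label{flat}
Let $U\in C(J;\dot H^1)\cap L^\gamma(\R^d\times J)$ solve $i\partial_sU+\Delta U=b|U|^\alpha U$ on an interval $J$.
\begin{enumerate}
\item[(a)] If $d\ge3$, $b=1$ and $\|\nabla U(s_0)\|_2\le R$ for some $s_0\in J$, then $\|U\|_\gamma\le C(R)$.
\item[(b)] If $d\ge4$, $b=-1$ and $\sup_J\|\nabla U(s)\|_2\le\rho<\|\nabla W\|_2$, then $\|U\|_\gamma\le C(\rho)$.
\end{enumerate}
\end{Theorem}

Part (a) is proved in \cite{CKSTT}, \cite{RV} and \cite{Vi} for $d=3$, $d=4$ and $d\ge5$ respectively. Part (b) is proved in \cite{KV} for $d\ge5$. For $d=4$ it follows from the reduction to almost periodic solutions in \cite{KV} and Dodson's theorem \cite{Do} that such solutions vanish when $\sup_s\|\nabla U(s)\|_2<\|\nabla W\|_2$.

\begin{Lemma}\label{flat2}
Let $U\in C(J;\dot H^1)\cap L^\gamma$ solve $i\partial_sU+\Delta U=b|U|^\alpha U$, with $\nabla U\in L^\beta_{y,s}$. Assume either that $0\le b\le b_0$ and $\|\nabla U(s_0)\|_2\le R+1$, or that we are in case (b) above. Then
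\[
\|U\|_\gamma+\sup_J\|\nabla U(s)\|_2\le\Lambda\|\nabla U(s_0)\|_2,
\]
where $\Lambda$ depends only on $d,R,b_0$ in the first case and on $d,\rho$ in the second.
\end{Lemma}

\begin{proof}
Theorem \ref{flat}, applied to $|b|^{1/\alpha}U$, bounds $|b|\,\|U\|_\gamma^\alpha$. Split $J$ into boundedly many intervals on which this quantity is small. On each of them, Theorem \ref{str} and the bound $\|\nabla(|U|^\alpha U)\|_{\beta'}\le C\|U\|_\gamma^\alpha\|\nabla U\|_\beta$ control $\|\nabla U\|_S$ by the value of $\|\nabla U\|_2$ at any one time. Iterate and use Sobolev's inequality.
\end{proof}

\section{A space-time bound on short intervals}\label{s4}

Fix $R>0$ and assume \eqref{G1} and \eqref{G2}. We consider two cases:
\begin{itemize}
\item[(D)] $a\ge0$;
\item[(F)] $d\ge4$, $a\equiv-1$, and all solutions considered satisfy $\sup_t\|Du(t)\|_2\le\rho$ for a fixed $\rho<\|\nabla W\|_2$.
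\end{itemize}
Let $\Lambda$ be the corresponding constant of Lemma \ref{flat2}, with $b_0=\sup a$ in case (D).

\begin{Proposition}\label{main}
Let $K=2\Lambda R$. There is $T>0$ such that every strong solution on an interval $[t_0,t_1]$, with $t_1-t_0\le T$ and $\|u(t_0)\|_X\le R$, satisfies $\|u\|_\gamma<K$.
\end{Proposition}

Suppose this is false. After shortening and translating the intervals, we obtain strong solutions $u_k$ on $I_k=[0,T_k]$, with data $f_k$, such that
\begin{equation}\label{seq}
T_k\to0,\qquad \|f_k\|_X\le R,\qquad \|u_k\|_{L^\gamma(\R^d\times I_k)}=K .
\end{equation}
Here $u_k$ solves \eqref{eq} with a time translate $\psi_k$ of $\psi$, whose leading coefficient we denote by $a_k$. We may assume $T_k\le\min(1,t_*)$. Extend $u_k$ to $[-1,1]$ by the linear flow, so that
\[
i\partial_tu_k=Hu_k+F_k,\qquad F_k=1_{I_k}(t)\,\psi_k(x,t,|u_k|)u_k .
\]
By Lemmas \ref{pers} and \ref{lin},
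\begin{equation}\label{C1}
\|\DD u_k\|_{S([-1,1])}\le C_1 .
\end{equation}
The constant $C_1$ depends on $K$, but it will not appear in the final inequality. We pass to subsequences without changing notation.

\begin{Definition}
A \emph{frame} is a sequence $(x_k,t_k,\lambda_k)\in\R^d\times I_k\times(0,\infty)$ such that $\lambda_k\to0$ and $\lambda_km(x_k)$ is bounded. Two frames are \emph{orthogonal} if the quantity
\[
\delta\big((x,t,\lambda),(x',t',\lambda')\big)=\frac\lambda{\lambda'}+\frac{\lambda'}\lambda+\frac{|x-x'|^2+|t-t'|}{\lambda\lambda'}
\]
tends to infinity along them.
\end{Definition}

To a frame we attach the unitary operators on $L^2$
\[
\TT_kh(y)=\lambda_k^{d/2}e^{-i\lambda_kA(x_k)\cdot y}h(x_k+\lambda_ky),\qquad \Pi_k=\TT_ke^{-it_kH}.
\]
A computation gives $\lambda_k\TT_kD=(\nabla-iA_k)\TT_k$ and
\[
H_k:=\lambda_k^2\TT_k(H-V(x_k))\TT_k^{-1}=-(\nabla-iA_k)^2+V_k,
\]
where
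\[
A_k(y)=\lambda_k\big(A(x_k+\lambda_ky)-A(x_k)\big),\qquad V_k(y)=\lambda_k^2\big(V(x_k+\lambda_ky)-V(x_k)\big).
\]
Since $|\nabla V(x_k)|\le Cm(x_k)\le C/\lambda_k$, we have
\begin{equation}\label{small}
|A_k|+|\nabla A_k|+|V_k|\le C\lambda_k^2(1+|y|^2).
\end{equation}

\begin{Lemma}\label{orth}
\begin{enumerate}
\item[(a)] If $s_k\to s$ and $\varphi\in L^2$, then $e^{-is_kH_k}\varphi\to e^{is\Delta}\varphi$ in $L^2$.
\item[(b)] If $\Pi_k$ and $\Pi_k'$ belong to orthogonal frames, then $\langle\Pi_k^*\varphi,\Pi_k'^*\varphi'\rangle\to0$ for all $\varphi,\varphi'\in L^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By density we may take $\varphi,\varphi'\in C_c^\infty$. For (a), Duhamel's formula and \eqref{small} give
\[
\|e^{-is_kH_k}\varphi-e^{is_k\Delta}\varphi\|_2\le\int_{|s'|\le|s_k|}\|(H_k+\Delta)e^{is'\Delta}\varphi\|_2\,ds'\to0 .
\]

In (b) the inner product equals $\langle e^{-i(t_k'-t_k)H}\TT_k^{-1}\varphi,\TT_k'^{-1}\varphi'\rangle$. By \eqref{disp} it is at most $C(\lambda_k\lambda_k'/|t_k-t_k'|)^{d/2}$ in modulus. So we need only consider subsequences on which $|t_k-t_k'|\le C\lambda_k\lambda_k'$. By symmetry we may assume $\lambda_k'\le\lambda_k$, and then that $s_k=(t_k'-t_k)/\lambda_k^2$ converges to some $s$.

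Up to a constant phase, $e^{-i(t_k'-t_k)H}\TT_k^{-1}\varphi=\TT_k^{-1}e^{-is_kH_k}\varphi$. Using (a) and approximating $e^{is\Delta}\varphi$ in $L^2$, we are reduced to proving
\[
\int|\TT_k^{-1}\varphi_1|\,|\TT_k'^{-1}\varphi'|\,dx\to0\qquad\text{for }\varphi_1\in C_c^\infty .
\]
This integral is at most $C(\lambda_k'/\lambda_k)^{d/2}$. If $\lambda_k'/\lambda_k$ is bounded below along a subsequence, then orthogonality forces $|x_k-x_k'|/\lambda_k\to\infty$ there, and the supports are eventually disjoint.
\end{proof}

Next we rescale the nonlinear solutions. Put $J_k=\lambda_k^{-2}(I_k-t_k)$ and
\[
v_k(s)=\lambda_k^{-1}e^{i\lambda_k^2sV(x_k)}\,\TT_k\,u_k(t_k+\lambda_k^2s).
\]
Thus $|v_k(y,s)|=\lambda_k^{(d-2)/2}|u_k(x_k+\lambda_ky,t_k+\lambda_k^2s)|$, and $v_k$ is defined on intervals which exhaust $\R$.

\begin{Lemma}\label{bubble}
For every frame there are a subsequence, a closed interval $J\ni0$, a function $U\in C(\R;\dot H^1)$ and $\Phi\in L^2(\R^d;\C^d)$ such that $1_{J_k}\to1_J$ a.e., $v_k\to U$ in $C_{\rm loc}(\R;L^2_{\rm loc})$ and a.e., $\Pi_kDf_k\rightharpoonup\Phi$ in $L^2$, and
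\begin{equation}\label{bub}
\|U\|_{L^\gamma(\R^d\times J)}+\|\nabla U(0)\|_2\le\Lambda\|\Phi\|_2 .
\end{equation}
\end{Lemma}

\begin{proof}
We may assume that the endpoints of $J_k$ converge in $[-\infty,\infty]$, which defines $J$. We may also assume that $a_k(x_k,t_k)\to b$ and $\Pi_kDf_k\rightharpoonup\Phi$. Note that $\|\Phi\|_2\le R$.

\emph{Step 1: the limit equation.} We have $i\partial_sv_k=H_kv_k+\tilde F_k$, where
\[
\tilde F_k=1_{J_k}(s)\,\lambda_k^2\,\psi_k\big(x_k+\lambda_ky,\,t_k+\lambda_k^2s,\,\lambda_k^{-(d-2)/2}|v_k|\big)v_k .
\]
By \eqref{G1} and \eqref{G2}, for each $\epsilon>0$ there is $C_\epsilon$ with $|\psi_k-a_kr^\alpha|\le\epsilon r^\alpha+C_\epsilon$. Hence
\begin{equation}\label{err}
\big|\tilde F_k-1_{J_k}a_k(x_k+\lambda_ky,t_k+\lambda_k^2s)|v_k|^\alpha v_k\big|\le\epsilon|v_k|^{1+\alpha}+C_\epsilon\lambda_k^2|v_k| .
\end{equation}
By \eqref{C1} and scaling, $(\nabla-iA_k)v_k$ is bounded in $L^\infty_sL^2_y\cap L^\beta_{y,s}$, and $v_k$ is bounded in $L^\infty_sL^{2^*}_y\cap L^\gamma_{y,s}$. So on each ball $v_k$ is bounded in $L^\infty_sH^1$, and by the equation $\partial_sv_k$ is bounded in $L^\infty_sH^{-1}$. The theorems of Rellich and Arzel\`a--Ascoli give a subsequence converging to some $U$ in $C_{\rm loc}(\R;L^2_{\rm loc})$ and a.e. Consequently
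\begin{equation}\label{weak}
(\nabla-iA_k)v_k(s)\rightharpoonup\nabla U(s)\quad\text{in }L^2\text{ for every }s .
\end{equation}
On $\R^d\times\R$ we have $U\in L^\infty_sL^{2^*}_y\cap L^\gamma_{y,s}$ and $\nabla U\in L^\infty_sL^2_y\cap L^\beta_{y,s}$.

Since $1+\alpha<2^*$, we have $|v_k|^\alpha v_k\to|U|^\alpha U$ in $L^1_{\rm loc}$. Using \eqref{small}, \eqref{err} and the uniform continuity of $a$, we obtain
\[
i\partial_sU+\Delta U=b\,1_J(s)|U|^\alpha U\qquad\text{on }\R^d\times\R .
\]
The gradient of the right side lies in $L^{\beta'}(\R^d\times\R)$. By Lemma \ref{equiv} and Theorem \ref{str} for $-\Delta$, it follows that $\nabla U\in C(\R;L^2)$, and that $e^{-is\Delta}\nabla U(s)$ converges strongly in $L^2$ as $s\to-\infty$.

\emph{Step 2: this limit is $\Phi$.} By \eqref{Dduh} and \eqref{chain},
\[
Du_k(t)=e^{-itH}Df_k-i\int_0^te^{-i(t-t')H}(P_k+P_k')(t')\,dt',
\]
where $P_k'=1_{\{|u_k|>1\}}DF_k$ and $|P_k|\le C|\DD u_k|$. The term $P_k'$ vanishes for $t'\notin I_k$, and $\|P_k'\|_{\beta'}\le CK^\alpha C_1$.

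Fix $s<0$ and $\varphi\in C_c^\infty(\R^d;\C^d)$, and put $\varphi_k(t)=e^{-i(t-t_k)H}\TT_k^{-1}\varphi$. Interpolating \eqref{disp} with the $L^2$ isometry gives, for $t'\in I_k$,
\[
\|\varphi_k(t')\|_{L^\beta}^\beta\le C|t'-t_k|^{-2}\|\TT_k^{-1}\varphi\|_{L^{\beta'}}^\beta=C_\varphi\lambda_k^2|t'-t_k|^{-2}.
\]
Let $\tau_k=t_k+\lambda_k^2s$, so that $\tau_k\to0$. The integral of the last expression over $t'\le\tau_k$ is $C_\varphi/|s|$. Pairing the formula for $Du_k(\tau_k)$ with $\varphi_k(\tau_k)$ therefore yields
\[
\big|\langle Du_k(\tau_k),\varphi_k(\tau_k)\rangle-\langle Df_k,\varphi_k(0)\rangle\big|\le C'\big(|\tau_k|+|s|^{-1/\beta}\big),
\]
with $C'$ independent of $k$ and $s$. The two inner products are
\[
\langle(\nabla-iA_k)v_k(s),e^{-isH_k}\varphi\rangle\qquad\text{and}\qquad\langle\Pi_kDf_k,\varphi\rangle .
\]
Letting $k\to\infty$, and using \eqref{weak} and Lemma \ref{orth}(a), we get
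\[
|\langle e^{-is\Delta}\nabla U(s)-\Phi,\varphi\rangle|\le C'|s|^{-1/\beta}.
\]
So the strong limit in Step 1 is $\Phi$, and $\|\nabla U(s)\|_2\to\|\Phi\|_2$ as $s\to-\infty$.

\emph{Step 3: conclusion.} In case (D) we have $0\le b\le b_0$. In case (F) we have $b=-1$, and $\|\nabla U(s)\|_2\le\rho$ on $J$ by \eqref{weak} and continuity. If $s_0=\inf J$ is finite, then $U$ is a free solution for $s\le s_0$, so $\|\nabla U(s_0)\|_2=\|\Phi\|_2$. Lemma \ref{flat2} on $J$ then gives \eqref{bub}. If $\inf J=-\infty$, apply that lemma with $s_0\in J$ very negative and let $s_0\to-\infty$.
\end{proof}

It remains to locate the bubbles. We do this by a variant of Hedberg's pointwise argument \cite{He}. Fix Borel representatives of the $u_k$. Where $u_k\ne0$, put
\[
\ell_k(x,t)=|u_k(x,t)|^{-2/(d-2)} .
\]
For $\theta>0$, let $\Omega_k$ be the set of points $(x,t)\in\R^d\times I_k$ at which
\begin{equation}\label{good}
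|u_k|\ge T_k^{-1/\gamma},\qquad \theta\,m\,\ell_k\le1,\qquad \avg_{B(x,\theta\ell_k)}|u_k(\cdot,t)|\ge\tfrac12|u_k(x,t)| .
\end{equation}
Here $\avg$ denotes the mean value over the ball.

\begin{Lemma}\label{conc}
If $\theta$ is small enough, then $\iint_{\Omega_k}|u_k|^\gamma\ge K^\gamma/2$ for all large $k$.
\end{Lemma}

\begin{proof}
The set where the first condition fails contributes at most
\[
T_k^{-(\gamma-2)/\gamma}\iint_{\R^d\times I_k}|u_k|^2\le T_k^{2/\gamma}C_1^2\to0 .
\]
Let $g_k$ be the Hardy--Littlewood maximal function of $|\DD u_k|$ in the variable $x$, so that $\|g_k\|_\beta\le CC_1$. Where the second condition fails,
\[
|u_k|^{d/(d-2)}=|u_k|/\ell_k\le\theta m|u_k|\le\theta g_k\quad\text{a.e.}
\]
Poincar\'e's inequality, summed over the balls $B(x,2^{-j}r)$, and the diamagnetic inequality give
\[
\Big||u_k(x,t)|-\avg_{B(x,r)}|u_k(\cdot,t)|\Big|\le Cr\,g_k(x,t)
\]
for a.e.\ $(x,t)$ and all $r>0$. So where the third condition fails we have $|u_k|\le C\theta\ell_kg_k$, that is, $|u_k|^{d/(d-2)}\le C\theta g_k$.

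By \eqref{exp}, $|u_k|^\gamma\le(C\theta g_k)^\beta$ on both of these sets. The complement of $\Omega_k$ thus contributes at most $(CC_1\theta)^\beta+o(1)$. Choose $\theta$ with $(CC_1\theta)^\beta<K^\gamma/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Fix $\theta$ as in Lemma \ref{conc}, and let
\[
\hat\Omega_k=\{(x,t,\ell_k(x,t)):(x,t)\in\Omega_k\}.
\]
By the first two conditions in \eqref{good}, any sequence $p_k\in\hat\Omega_k$ is a frame. The third says that the mean of $|v_k(\cdot,0)|$ over $B(0,\theta)$ is at least $1/2$. The same then holds for the limit $U(\cdot,0)$ of Lemma \ref{bubble}. Sobolev's inequality and \eqref{bub} give
\begin{equation}\label{lower}
\|\Phi\|_2\ge c\,\theta^{(d-2)/2}/\Lambda .
\end{equation}

Suppose $p_k^1,\dots,p_k^h\in\hat\Omega_k$ are pairwise orthogonal frames, with limits $U^j$, $J^j$, $\Phi^j$. Lemma \ref{orth}(b) gives
\[
0\le\Big\|Df_k-\sum_j(\Pi_k^j)^*\Phi^j\Big\|_2^2=\|Df_k\|_2^2-\sum_j\|\Phi^j\|_2^2+o(1),
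\]
and hence
\begin{equation}\label{bessel}
\sum_j\|\Phi^j\|_2^2\le R^2 .
\end{equation}
By \eqref{lower}, $h$ is bounded in terms of $R$, $\Lambda$ and $\theta$.

Now select frames one at a time, starting with an arbitrary sequence in $\hat\Omega_k$. Given $p^1_k,\dots,p^h_k$, consider
\[
\sup_{p\in\hat\Omega_k}\ \min_{j\le h}\ \delta(p,p_k^j).
\]
If this is unbounded in $k$, then along a subsequence we can add a frame orthogonal to the previous ones, and apply Lemma \ref{bubble} to it. The process must stop. When it does, the supremum is at most some $M$ for all $k$.

Let $(x,t,\ell_k)\in\hat\Omega_k$ satisfy $\delta((x,t,\ell_k),p_k^j)\le M$. Then $\ell_k/\lambda_k^j\in[1/M,M]$. In the coordinates $(y,s)$ of the $j$th frame, the point therefore satisfies
\[
s\in J_k^j,\qquad |y|^2+|s|\le M^2,\qquad |v_k^j(y,s)|\le M^{(d-2)/2}.
\]
The $L^\gamma$ norm is scale invariant, so
\[
\iint_{\Omega_k}|u_k|^\gamma\le\sum_{j\le h}\iint_{|y|^2+|s|\le M^2}1_{J_k^j}(s)\min\big(|v_k^j|,M^{(d-2)/2}\big)^\gamma\,dy\,ds .
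\]
Let $k\to\infty$. Lemma \ref{conc}, dominated convergence, \eqref{bub} and \eqref{bessel} give
\[
\frac{K^\gamma}2\le\sum_j\|U^j\|^\gamma_{L^\gamma(\R^d\times J^j)}\le\Lambda^\gamma\sum_j\|\Phi^j\|_2^\gamma\le(\Lambda R)^\gamma=\frac{K^\gamma}{2^\gamma}.
\]
This is impossible, since $\gamma>2$.
\end{proof}

The function $\bar u(x,-t)$ solves an equation of the same class, with $A$ replaced by $-A$. So Proposition \ref{main} also holds backward in time.

\section{Local existence}\label{s5}

We first need the profile-dependent local theory. It follows the methods of Kato \cite{Ka} and of Cazenave and Weissler \cite{CW}, and is close to \cite{So} when $H=\LL$. The uniqueness argument is of the type used in \cite{CKSTT}.

\begin{Proposition}\label{lwp}
Assume \eqref{G1}. For $f\in X$ and $t_0\in\R$, equation \eqref{eq} has a unique maximal solution $u\in C((T_-,T_+);X)$ with $u(t_0)=f$. It is stable, and it is strong on compact subintervals. If $T_+<\infty$, then $\|u\|_{L^\gamma(\R^d\times[t,T_+))}=\infty$ for every $t\in(T_-,T_+)$. The same holds at $T_-$.
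\end{Proposition}

\begin{proof}
\emph{Existence.} Let $C_2$ be the constant in \eqref{Dstr}. Let $\|f\|_X\le R$ and $I=[t_0-\tau,t_0+\tau]$, and suppose that
\begin{equation}\label{eta}
\|\DD e^{-i(t-t_0)H}f\|_{Y(I)}\le\eta .
\end{equation}
For given $f$ and $\eta$, this holds when $\tau$ is small. The set
\[
\mathcal E=\{u:\|\DD u\|_{L^\infty_tL^2_x}\le C_2R+\eta,\ \|\DD u\|_Y\le2\eta\}
\]
is complete for the metric $\|u-v\|_S$, by weak lower semicontinuity of the norms. Let $\mathcal Hu$ be the right side of \eqref{duh} with $F=G(u)$. For $u,v\in\mathcal E$, the estimates \eqref{Dstr}, \eqref{chain}, \eqref{lip} and \eqref{hol} give
\begin{align*}
\|\DD(\mathcal Hu-e^{-i(t-t_0)H}f)\|_S&\le C\tau(C_2R+\eta)+C\eta^{1+\alpha},\\
\|\mathcal Hu-\mathcal Hv\|_S&\le C(\tau+\eta^\alpha)\|u-v\|_S .
\end{align*}
Fix $\eta$ small, independently of $f$, and then take $\tau$ small. Then $\mathcal H$ is a contraction of $\mathcal E$. Its fixed point is a strong solution by Lemmas \ref{lin} and \ref{equiv}.

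\emph{Uniqueness.} Let $u,v\in C(I;X)$ be solutions on a compact interval which agree at $t_0$. Put $w=u-v$ and $h=|u|+|v|$. The set $\{h(t):t\in I\}$ is compact in $L^{2^*}$. So for each $\epsilon>0$ there is $M$ with $\sup_t\|h(t)1_{\{h>M\}}\|_{2^*}\le\epsilon$. On a subinterval $I'\ni t_0$, Theorem \ref{str} and \eqref{lip} give
\[
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^2_tL^{2^*}_x}\le C(1+M^\alpha)|I'|\,\|w\|_{L^\infty_tL^2_x}+C\epsilon^\alpha\|w\|_{L^2_tL^{2^*}_x}.
\]
All these norms are finite. Taking $\epsilon$ and then $|I'|$ small, we get $w=0$ near $t_0$, and so on $I$ by connectedness. In particular, every solution agrees locally with one constructed above, and is therefore strong.

\emph{Continuation.} Suppose $T_+<\infty$ and $u\in L^\gamma$ on an interval $[t,T_+)$, which we may take of length at most one. By Lemma \ref{pers}, $\DD u\in S$ there, so $\DD G(u)\in N$. By Lemma \ref{lin}, $u(t')$ has a limit in $X$ as $t'\to T_+$. The solution then extends past $T_+$, a contradiction.

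\emph{Stability.} Let $I_0\ni t_0$ be a compact subinterval of $(T_-,T_+)$. Since $u(I_0)$ is compact in $X$, \eqref{Dstr} shows that a single $\tau$ gives \eqref{eta} for all data in a neighbourhood of $u(I_0)$ and all initial times. So it suffices to prove convergence on one such interval and iterate.

If $f_k\to f$ in $X$, the solutions $u_k$ lie in a common set $\mathcal E$ for large $k$. The contraction estimate gives $\|u_k-u\|_S\le C\|f_k-f\|_2\to0$. By \eqref{Dstr} and Lemma \ref{cont},
\[
\|\DD(u_k-u)\|_S\le C\|f_k-f\|_X+C(\tau+\eta^\alpha)\|\DD(u_k-u)\|_S+o(1).
\]
The middle term is absorbed for $\eta$ and $\tau$ small, so $u_k\to u$ in $C(I;X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2} for admissible $H$]
Let $T=T(R)\le1/2$ be given by Proposition \ref{main} in case (D), for both time directions. Let $\|f\|_X\le R$. If $T_+\le t_0+T$, then $\|u\|_{L^\gamma(\R^d\times[t_0,t])}<K$ for all $t<T_+$, contrary to Proposition \ref{lwp}. Hence $T_+>t_0+T$, and likewise $T_-<t_0-T$. The bound in Theorem \ref{thm1} follows from Lemma \ref{pers} and \eqref{hol}. Uniqueness and stability are contained in Proposition \ref{lwp}.

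Finally, suppose $T_+<\infty$ and $\|u(t_j)\|_X\le R$ along a sequence $t_j\to T_+$. Since $T(R)$ does not depend on the initial time, $T_+>t_j+T(R)$ for all $j$, which is absurd. The argument at $T_-$ is the same.
\end{proof}

\section{Global existence}\label{s6}

For real $\psi$, define
\[
E(t,u)=\tfrac12Q(u)+\int\Psi(x,t,|u|)\,dx .
\]
As in Ozawa \cite{Oz}, we derive the energy identity from the Strichartz bounds, without regularizing the nonlinear equation.

\begin{Lemma}\label{energy}
Let $\psi$ be real and satisfy \eqref{G1}. Let $\partial_t\psi$ be continuous and $O(1+r^\alpha)$. Then $\|u(t)\|_2$ is constant for every solution of \eqref{eq}, and
\[
E(t,u(t))=E(t_0,f)+\int_{t_0}^t\!\!\int\partial_t\Psi(x,t',|u|)\,dx\,dt' .
\]
\end{Lemma}

\begin{proof}
Since $u\in C(I;X)\cap C^1(I;X^*)$, we have $\frac d{dt}\|u\|_2^2=2\operatorname{Im}\langle Hu+G(u),u\rangle=0$.

We may work on a compact interval of length at most one. There $\DD G(u)\in N$, and $G(u)\in L^2_{x,t}$ because $\gamma=2(1+\alpha)$. Choose test functions $f^\nu$ and $F^\nu$ with
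\[
\|f^\nu-f\|_X+\|\DD(F^\nu-G(u))\|_N+\|F^\nu-G(u)\|_{L^2_{x,t}}\to0,
\]
and let $u^\nu\in C^1(I;X)$ be the corresponding linear solutions \eqref{duh}. By \eqref{Dstr}, $\DD u^\nu\to\DD u$ in $S$. Put $h^\nu=G(u^\nu)-F^\nu$. Then $\DD h^\nu\to0$ in $N$ by Lemma \ref{cont}, and $h^\nu\to0$ in $L^2_{x,t}$ by \eqref{lip} and \eqref{hol}.

The functional $E$ is $C^1$ on $\R\times X$, and $\operatorname{Re}\langle Hu^\nu+F^\nu,\partial_tu^\nu\rangle=0$. Therefore
\[
\frac d{dt}E(t,u^\nu)=\operatorname{Re}\langle h^\nu,-i(Hu^\nu+F^\nu)\rangle+\int\partial_t\Psi(x,t,|u^\nu|)\,dx .
\]
Since $H+1=\DD^*\DD$, the time integral of the first term is at most
\[
\|\DD h^\nu\|_N\|\DD u^\nu\|_S+\|h^\nu\|_{L^2_{x,t}}\|F^\nu-u^\nu\|_{L^2_{x,t}},
\]
which tends to zero. Integrate in time and let $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} for admissible $H$]
(i) By \eqref{G3}, $\Psi+C_0r^2\ge0$. Since $r^{-2^*}\Psi\to a/2^*$ as $r\to\infty$, this forces $a\ge0$. Consider
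\[
\tilde E(t)=E(t,u(t))+(C_0+\tfrac12)\|u(t)\|_2^2=\tfrac12\|u(t)\|_X^2+\int(\Psi+C_0|u|^2)\,dx .
\]
Lemma \ref{energy} and \eqref{G3} give $|\tilde E'|\le C_0\tilde E$. So $\|u(t)\|_X$ is bounded on bounded time intervals, and the blowup alternative gives $T_\pm=\pm\infty$.

(ii) We use the trapping argument of Kenig and Merle \cite{KM}. Let $y_0=\|\nabla W\|_2^2$. The diamagnetic inequality and the sharp Sobolev inequality give $\|u\|_{2^*}^{2^*}\le y_0\,(Q(u)/y_0)^{2^*/2}$. Hence the conserved energy $E$ satisfies
\[
E\ge e(Q(u(t))),\qquad e(y)=\frac y2-\frac{y_0}{2^*}\Big(\frac y{y_0}\Big)^{2^*/2}.
\]
The function $e$ increases on $[0,y_0]$, and $e(y_0)=y_0/d>E$. As $Q(f)<y_0$, continuity yields $\rho<\|\nabla W\|_2$ with $Q(u(t))\le\rho^2$ on $(T_-,T_+)$.

Thus we are in case (F), with $R^2=\rho^2+\|f\|_2^2$ at every time. If $T_+$ were finite, Proposition \ref{main} would bound $\|u\|_{L^\gamma(\R^d\times[t,T_+))}$ for $t$ close to $T_+$, contradicting Proposition \ref{lwp}. The same holds at $T_-$.
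\end{proof}

This proves Theorem \ref{thm4}, and by Lemma \ref{rot} also Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

\section{Appendix}

We first justify the passage between the differential and the integral equation. The lemma applies to all the forcing terms used above, since $L^p\subset X^*$ for $(2^*)'\le p\le2$.

\begin{Lemma}\label{equiv}
Let $I$ be a compact interval, let $u:I\to L^2$ be weakly continuous, and let $F\in L^1(I;X^*)$. Then $i\partial_tu=Hu+F$ in distributions if and only if \eqref{duh} holds with $f=u(t_0)$.
\end{Lemma}

\begin{proof}
The distributional equation says that
\[
\langle u(t),\varphi\rangle=\langle f,\varphi\rangle-i\int_{t_0}^t\big(\langle u,H\varphi\rangle+\langle F,\varphi\rangle\big)\,dt'
\]
for $\varphi\in C_c^\infty$. As $C_c^\infty$ is a core, this extends to $\varphi\in\operatorname{Dom}(H)$. So $u$ is absolutely continuous with values in $\operatorname{Dom}(H)^*$. For $\varphi\in\operatorname{Dom}(H^2)$ we get $\frac d{dt}\langle u,e^{-itH}\varphi\rangle=-i\langle F,e^{-itH}\varphi\rangle$, which integrates to \eqref{duh}. The converse follows by pairing \eqref{duh} with $\varphi\in C_c^\infty$ and differentiating.
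\end{proof}

Finally we show that the exponent in Theorem \ref{thm1} cannot be raised, even for defocusing powers and for weak solutions obeying the energy inequality. The mechanism is the small dispersion limit of Christ, Colliander and Tao \cite{CCT}. The rotation in Lemma \ref{rot} transfers the statement to \eqref{ivp} in $\Wt$.

\begin{Proposition}\label{sharp}
Let $G=|w|^pw$ with $p>\alpha$, and let $\epsilon,M>0$. There are $f\in C_c^\infty$ with $\|f\|_X\le\epsilon$ and $T\in(0,\epsilon)$ with the following property. Every weakly continuous $u:[0,T]\to X$ which solves \eqref{eq} in distributions, with $u(0)=f$ and $E(u(t))\le E(f)$ for all $t$, satisfies $\sup_t\|u(t)\|_X>M$.
\end{Proposition}

\begin{proof}
Take a nonzero $\varphi\in C_c^\infty$ with $\varphi\ge0$ and $\|\nabla\varphi\|_2<\epsilon$. Choose $s_1>0$ so that $\|\nabla(\varphi e^{-is_1\varphi^p})\|_2>M$. Put $f_\lambda=\lambda^{-(d-2)/2}\varphi(\cdot/\lambda)$ and $\tau=\lambda^{p(d-2)/2}$. As $\lambda\to0$, we have $\|f_\lambda\|_X\to\|\nabla\varphi\|_2$ and $\kappa:=\tau/\lambda^2\to0$. We claim that $f=f_\lambda$ and $T=\tau s_1$ work for small $\lambda$.

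If not, there are solutions $u_\lambda$ with $\sup_t\|u_\lambda(t)\|_X\le M$ along a sequence $\lambda\to0$. The functions $v_\lambda(y,s)=\lambda^{(d-2)/2}u_\lambda(\lambda y,\tau s)$ satisfy $v_\lambda(0)=\varphi$ and
\[
i\partial_sv_\lambda=\kappa\big(-(\nabla-i\lambda A(\lambda y))^2+\lambda^2V(\lambda y)\big)v_\lambda+|v_\lambda|^pv_\lambda,\qquad 0\le s\le s_1 .
\]
They are bounded in $L^\infty_sH^1_{\rm loc}$, and the energy inequality gives $\|v_\lambda(s)\|_{p+2}^{p+2}\le\|\varphi\|_{p+2}^{p+2}+C\kappa$. So $\partial_sv_\lambda$ is locally bounded in $L^\infty_s(H^{-1}+L^{(p+2)'})$.

A subsequence therefore converges in $C([0,s_1];L^2_{\rm loc})$ to some $v$, and $|v_\lambda|^pv_\lambda\to|v|^pv$ in $L^1_{\rm loc}$. For a.e.\ $y$, the limit solves the ordinary differential equation $i\partial_sv=|v|^pv$ with $v(0)=\varphi$. Hence $v(s)=\varphi e^{-is\varphi^p}$. But weak lower semicontinuity gives $\|\nabla v(s_1)\|_2\le M$, contrary to the choice of $s_1$.
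\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, High frequency approximation of solutions to critical nonlinear wave equations, Amer. J. Math. 121 (1999).

\bibitem{CE} T. Cazenave and M. J. Esteban, On the stability of stationary states for nonlinear Schr\"odinger equations with an external magnetic field, Mat. Apl. Comput. 7 (1988).

\bibitem{CW} T. Cazenave and F. B. Weissler, Some remarks on the nonlinear Schr\"odinger equation in the critical case, Lecture Notes in Math. 1394, Springer, 1989.

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, Ann. of Math. 167 (2008).

\bibitem{Di} V. D. Dinh, The 3D nonlinear Schr\"odinger equation with a constant magnetic field revisited, arXiv:2201.02690.

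\bibitem{Do} B. Dodson, Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019); arXiv:1409.1950.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972).

\bibitem{IP} A. D. Ionescu and B. Pausader, The energy-critical defocusing NLS on $\mathbb T^3$, Duke Math. J. 161 (2012).

\bibitem{IPS} A. D. Ionescu, B. Pausader and G. Staffilani, On the global well-posedness of energy-critical Schr\"odinger equations in curved spaces, Anal. PDE 5 (2012).

\bibitem{J1} C. Jao, The energy-critical quantum harmonic oscillator, Comm. Partial Differential Equations 41 (2016); arXiv:1406.2289.

\bibitem{J2} C. Jao, Energy-critical NLS with potentials of quadratic growth, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1411.4950.

\bibitem{Ka} T. Kato, On nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).

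\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).

\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. 166 (2006).

\bibitem{Ke} S. Keraani, On the defect of compactness for the Strichartz estimates of the Schr\"odinger equations, J. Differential Equations 175 (2001).

\bibitem{KV} R. Killip and M. Visan, The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher, Amer. J. Math. 132 (2010).

\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Energy-critical NLS with quadratic potentials, Comm. Partial Differential Equations 34 (2009).

\bibitem{LS} H. Leinfelder and C. G. Simader, Schr\"odinger operators with singular magnetic vector potentials, Math. Z. 176 (1981).

\bibitem{Mi} L. Michel, Remarks on non-linear Schr\"odinger equation with magnetic fields, Comm. Partial Differential Equations 33 (2008).

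\bibitem{Oz} T. Ozawa, Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 25 (2006).

\bibitem{Ra} P. K. Ratnakumar, On Schr\"odinger propagator for the special Hermite operator, J. Fourier Anal. Appl. 14 (2008).

\bibitem{RS1} P. K. Ratnakumar and V. K. Sohani, Nonlinear Schr\"odinger equation for the twisted Laplacian, J. Funct. Anal. 265 (2013); arXiv:1204.1843.

\bibitem{RS2} P. K. Ratnakumar and V. K. Sohani, Nonlinear Schr\"odinger equation and the twisted Laplacian -- global well posedness, Math. Z. 280 (2015).

\bibitem{RV} E. Ryckman and M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, Amer. J. Math. 129 (2007).

\bibitem{So} V. K. Sohani, Nonlinear Schr\"odinger equation for the twisted Laplacian in the critical case, arXiv:1307.5816.

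\bibitem{SZ} Q. Su and Z. Zhao, Scattering below the ground state for the three-dimensional focusing energy-critical NLS, arXiv:2609.30228.

\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, Comm. Partial Differential Equations 32 (2007).

\bibitem{Vi} M. Visan, The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions, Duke Math. J. 138 (2007).

\bibitem{Y} K. Yajima, Schr\"odinger evolution equations with magnetic fields, J. Analyse Math. 56 (1991).

\bibitem{ZZ} Z. Zhang and S. Zheng, Strichartz estimates and local wellposedness for the Schr\"odinger equation with the twisted sub-Laplacian, Proc. Centre Math. Appl. Austral. Nat. Univ. 44 (2010).

\end{thebibliography}

\end{document}
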